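# When is the quotient of an integrable Dirac manifold integrable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a Lie group $G$ act freely and properly on an integrable Dirac manifold $(M,L)$, with orbits meeting the kernel of $L$ in constant rank. Bursztyn and Cabrera integrated the quotient when this intersection is zero, and showed by example that otherwise the quotient can be non-integrable. At each point the intersection is a subalgebra of $\mathfrak g$. For every Lie group $G$ we determine exactly which subalgebras can cause integrability to fail. Away from them we construct the source-simply-connected presymplectic groupoid of the quotient. In particular, integrability passes to all such quotients by $G$ if and only if $G$ contains no circle subgroup.

## 1. Introduction

### 1.1 The problem

Let $G$ act freely and properly, on the right, on a Dirac manifold $(M,L)$, preserving $L$. Write $p:M\to B=M/G$ and $V=\ker dp$. We call $(M,L)$ a *Dirac $G$-manifold* if $L\cap V$ has constant rank. This is the setting of [BC, §6]. Then
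$$L_{quot}=\{(dp(X),\xi):(X,p^*\xi)\in L\}$$
is a Dirac structure on $B$. The *null algebra* at $x\in M$ is
$$\mathfrak k_x=\{u\in\mathfrak g:(u_M(x),0)\in L_x\}.$$
It is a subalgebra (see §4.2), and its conjugacy class may vary with $x$.

Throughout, "integrable" means integrable as a Lie algebroid. We ask when integrability of $L$ implies that of $L_{quot}$, and how to integrate $L_{quot}$ in that case.

### 1.2 Previous results

The known general results concern the two extreme values of $\mathfrak k_x$.

* **The case $\mathfrak k_x=0$.** Fernandes, Ortega and Ratiu [FOR] proved that quotients of integrable Poisson manifolds are integrable. Bursztyn and Cabrera constructed a reduced groupoid $(\mathcal G_{red},\omega_{red})$ for every integrable Dirac $G$-manifold. It integrates $L_{quot}$ exactly when all $\mathfrak k_x$ vanish [BC, Theorem 6.3]; see also [BF]. They also gave a presymplectic manifold with a non-integrable quotient by $SU(2)\times\mathbb R$ [BC, Proposition 6.4].

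* **The case $\mathfrak k_x=\mathfrak g$.** Here $L$ is the pullback of $L_{quot}$. In the context of Hamiltonian quotients, Brahic and Fernandes [BF] found an obstruction which vanishes when $\pi_1(G)$ is finite. Bursztyn, Iglesias-Ponte and Lu [BIL], and Álvarez [A] for general submersions, characterized integrability of the quotient by the existence of an "admissible" integration of its pullback. The Hopf fibration gives a non-integrable quotient by $S^1$ [A, Example 3.8].

Cabrera and Ortiz [CO] describe how multiplicative forms descend along general quotients, assuming that the quotient groupoid exists. They note that, outside the pullback case, its existence has had to be studied case by case.

### 1.3 New results

Fix an inner product on $\mathfrak g$. Let $\operatorname{Sub}(\mathfrak g)$ be the space of subalgebras, with the topology of the disjoint union of the Grassmannians. For subalgebras $\mathfrak k,\mathfrak k',\mathfrak h,\dots$ we write $K,K',H,\dots$ for the corresponding connected Lie subgroups of $G$, each with its own Lie group topology.

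**Definition.** A subalgebra $\mathfrak k$ is *tame* if there is $\delta>0$ such that every $\mathfrak k'$ in some neighbourhood of $\mathfrak k$ in $\operatorname{Sub}(\mathfrak g)$ satisfies:

* **(T1)** $\pi_1(K')$ is finite;
* **(T2)** if $u\in\mathfrak g$, $|u|<\delta$ and $\exp u\in K'$, then $u\in\mathfrak k'$.

Otherwise $\mathfrak k$ is *wild*.

Tameness depends only on the pair $(G,\mathfrak k)$. The tame subalgebras form an open, conjugation-invariant set. Condition (T2) implies that $K'$ is locally closed, hence closed.

The Lie algebroid of $\mathcal G_{red}$ contains the bundle of Lie algebras $\mathfrak n=(L\cap V)/G$. Let $\mathcal N\subset\mathcal G_{red}$ be the union of the connected subgroups of the isotropy groups that integrate its fibres. A subset of $B$ is *saturated* if it is a union of leaves of $L_{quot}$.

**Theorem A.** *Let $G$ be any Lie group.*

1. *Let $(M,L)$ be an integrable Dirac $G$-manifold. The set $B_{tame}=\{p(x):\mathfrak k_x\text{ is tame}\}$ is open and saturated, and $L_{quot}$ is integrable on it. Over $B_{tame}$, the quotient $\mathcal G_{red}/\mathcal N$ is a Lie groupoid to which $\omega_{red}$ descends, and it is the source-simply-connected presymplectic groupoid of $L_{quot}$.*

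2. *Let $\mathfrak k$ be wild, and let $U$ be a neighbourhood of $\mathfrak k$ in $\operatorname{Sub}(\mathfrak g)$. There are an integrable Dirac $G$-manifold $(M,L)$ and a point $x$ with $\mathfrak k_x=\mathfrak k$ such that $L_{quot}$ is not integrable on any saturated open neighbourhood of $p(x)$. One can arrange that every null algebra is conjugate to a member of $U$, and that $B$ is a connected regular Poisson manifold of dimension $3$ or $4$.*

The zero subalgebra is tame, and for it $\mathcal N$ is trivial. This recovers the integration result of [BC]. The subalgebra $\mathfrak g$ is tame exactly when $\pi_1(G)$ is finite. Part 1 covers null algebras of any dimension and of varying conjugacy class. Part 2 shows that its hypothesis cannot be weakened by even one subalgebra.

**Corollary B.**

1. *Let $U\subset\operatorname{Sub}(\mathfrak g)$ be open and conjugation-invariant. All integrable Dirac $G$-manifolds with null algebras in $U$ have integrable quotients if and only if every member of $U$ is tame.*

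2. *All integrable Dirac $G$-manifolds have integrable quotients if and only if $G$ contains no circle subgroup, that is, if and only if its identity component $G_0$ is contractible.*

Thus integrability always descends for simply connected solvable groups and for $\widetilde{SL}_2(\mathbb R)$.

The next theorem identifies the tame subalgebras. Let $\mathfrak z$ be the centre of $\mathfrak g$, and let $S$ be the connected subgroup corresponding to a Levi subalgebra.

**Theorem C.**

1. *Suppose $S\cap\exp\mathfrak z$ is finite. This holds if $G_0$ is linear, compact, solvable, semisimple or simply connected. Then the set of wild subalgebras is the closure of*
$$\{\mathfrak k: K\text{ is not closed, or }\pi_1(K)\text{ is infinite}\}.$$

2. *For any $G$, a semisimple subalgebra $\mathfrak k$ is tame if and only if $K$ is closed and $\pi_1(K)$ is finite.*

3. *If $G$ is compact, the tame subalgebras are exactly the semisimple ones, including $0$.*

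Finally, for compact groups we decide when presymplectic examples like that of [BC] exist.

**Theorem D.** *Let $G$ be compact and connected. There is a Dirac $G$-manifold given by a closed $2$-form whose quotient is not integrable if and only if $\operatorname{rank}G\ge2$.*

A particular quotient with wild null algebras may still be integrable, as when $L=TM$ and $G=S^1$. Proposition 4.1 gives the criterion for an individual quotient. I do not know whether the hypothesis of Theorem C(1) can be dropped; it is used nowhere else.

## 2. Results used

Manifolds are Hausdorff and second countable, except that the arrow space of a Lie groupoid need not be Hausdorff. Source fibres are Hausdorff. Source and target maps are written $\mathsf s,\mathsf t$.

**Multiplicative forms** [BCWZ]. On a source-simply-connected Lie groupoid, the formula $\mu(a)(X)=\omega(a,X)$ gives a bijection between closed multiplicative $2$-forms $\omega$ and closed IM $2$-forms $\mu$. If the algebroid is a Dirac structure, the form corresponding to $\mathrm{pr}_{T^*}$ makes the groupoid its presymplectic groupoid.

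**The reduced groupoid** [BC, Proposition 5.3 and Lemma 6.2]. Let $(M,L)$ be an integrable Dirac $G$-manifold. Then $A_0=L\cap(TM\oplus V^\circ)$ is an integrable subalgebroid of $L$, and $G$ acts by automorphisms on its source-simply-connected groupoid $\mathcal G_0$. The quotient $\mathcal G_{red}=\mathcal G_0/G$ is a Lie groupoid with algebroid $A_{red}=A_0/G$. The map
$$r:A_{red}\to L_{quot},\qquad [(X,p^*\xi)]\mapsto(dp(X),\xi),$$
is a surjective morphism with kernel $\mathfrak n$. The form $\omega_{red}$ is closed and multiplicative, with IM form $\mathrm{pr}_{T^*}\circ r$.

Since $G$ acts freely on $M$, the source fibre of $\mathcal G_{red}$ over $p(x)$ is diffeomorphic to that of $\mathcal G_0$ over $x$. So $\mathcal G_{red}$ is source-simply-connected.

**Monodromy** [CF1, CF2]. A Lie algebroid with anchor $\rho$ has monodromy groups $\operatorname{Mon}_b\subset\ker\rho_b$ with the following properties.

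* **(M1)** $\operatorname{Mon}_b$ depends only on the restriction to the leaf through $b$. It is zero if that leaf has $\pi_2=0$.
* **(M2)** The algebroid is integrable if and only if no sequence of nonzero monodromy elements converges to a point of the zero section.
* **(M3)** Consider a Poisson structure on $Y\times\Sigma$ with symplectic leaves $(\{y\}\times\Sigma,\Omega_y)$. Along the leaf over $y$, the monodromy group consists of the differentials at $y$ of the functions $y'\mapsto\int_\gamma\Omega_{y'}$, for $\gamma\in\pi_2(\Sigma)$.

**Lie groups.** We use standard structure theory [HN]. A connected Lie group $H$ deformation retracts onto a maximal compact subgroup, and every compact subgroup is conjugate into that one. Consequently:

* $\pi_2(H)=0$, and $\pi_1(H)$ is a finitely generated abelian group.
* Every class in $\pi_1(H)$ is represented by a loop $\ell_Z(\tau)=\exp(\tau Z)$, $0\le\tau\le1$, with $Z\in\mathfrak h$ and $\exp Z=1$.
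* $\pi_1(H)$ is finite exactly when the maximal compact subgroup is semisimple.

There are finitely many compact connected semisimple groups of each dimension. So there is an integer $m\geq1$, depending only on $G$, such that for all connected Lie subgroups $K$,
$$\pi_1(K)\text{ finite}\ \Longrightarrow\ |\pi_1(K)|\text{ divides }m. \tag{2.1}$$

If $\chi\in\mathfrak h^*$ vanishes on $[\mathfrak h,\mathfrak h]$, then $\chi(dh\,h^{-1})$ is a closed bi-invariant form on $H$, with period $\chi(Z)$ on $\ell_Z$. In particular, $\ell_Z$ has infinite order in $\pi_1(H)$ if $\chi(Z)\ne0$.

## 3. The two kinds of wild subalgebra

**Lemma 3.1.** *If $\mathfrak k$ is wild, there are subalgebras $\mathfrak k_n\to\mathfrak k$ and elements $Z_n\in\mathfrak g$ with $\exp Z_n=1$ such that one of the following holds.*

* **(I)** *For all $n$, $Z_n\in\mathfrak k_n$ and $\ell_{Z_n}$ has infinite order in $\pi_1(K_n)$.*
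* **(II)** *There are unit vectors $\nu_n\perp\mathfrak k_n$ with $[\nu_n,\mathfrak k_n]\subset\mathfrak k_n$ such that $Z_n\in\mathfrak h_n:=\mathfrak k_n\oplus\mathbb R\nu_n$. The numbers $\varepsilon_n:=\langle Z_n,\nu_n\rangle$ are positive and tend to $0$.*

*In case* (II), *$\ell_{Z_n}$ has infinite order in $\pi_1(H_n)$.*

*Proof.* If (T1) fails arbitrarily near $\mathfrak k$, we get (I). Otherwise there are $\mathfrak k_n\to\mathfrak k$ and $u_n\to0$ with $u_n\notin\mathfrak k_n$ and $\exp u_n\in K_n$.

The operator $\operatorname{Ad}(\exp u_n)$ preserves $\mathfrak k_n$. For large $n$, $\operatorname{ad}u_n$ is given by the logarithmic power series in this operator, so it also preserves $\mathfrak k_n$. Let $\nu_n$ be the normalized component of $u_n$ orthogonal to $\mathfrak k_n$. Then $\mathfrak h_n$ is a subalgebra, and $\chi_n=\langle\cdot,\nu_n\rangle$ vanishes on $\mathfrak k_n\supset[\mathfrak h_n,\mathfrak h_n]$.

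Form a loop in $H_n$ by following $\exp(\tau u_n)$ for $0\le\tau\le1$ and then returning to $1$ inside $K_n$. The period of $\chi_n(dh\,h^{-1})$ on this loop is $\langle u_n,\nu_n\rangle\in(0,|u_n|]$. Represent its homotopy class by $\ell_{Z_n}$. Then $\varepsilon_n=\langle u_n,\nu_n\rangle$, which gives (II). The last assertion holds because $\chi_n(Z_n)\neq0$. ∎

## 4. Proof of Theorem A(1)

### 4.1 Dividing a groupoid by a bundle of ideals

Let $\mathcal H\rightrightarrows B$ be a source-simply-connected Lie groupoid with algebroid $A$ and anchor $\rho$. Let $r:A\to Q$ be a fibrewise surjective algebroid morphism over the identity, with kernel $\mathfrak n$. Then $\mathfrak n\subset\ker\rho$ and $[\Gamma A,\Gamma\mathfrak n]\subset\Gamma\mathfrak n$. Let $N_b$ be the connected subgroup of the isotropy group $\mathcal H_b$ with Lie algebra $\mathfrak n_b$, and put $\mathcal N=\bigcup_bN_b$.

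**Proposition 4.1.** *The algebroid $Q$ is integrable if and only if the following holds.*

**(E)** *No sequence $w_n\in\ker\rho_{b_n}\setminus\mathfrak n_{b_n}$ with $\exp w_n\in N_{b_n}$ converges to a point of the zero section.*

*In that case $\mathcal H/\mathcal N$ is the source-simply-connected Lie groupoid of $Q$, and the quotient map is a submersion integrating $r$.*

*Proof.* **Step 1: a chart.** Near $b_0\in B$ choose a frame $a_1,\dots,a_k$ of $A$ whose first $d$ members frame $\mathfrak n$. For $c\in\mathbb R^k$ put $a_c=\sum c_ia_i$. Let $\operatorname{Exp}(b,c)$ be the image of $1_b$ under the time-one flow of the right-invariant vector field of $a_c$.

By the inverse function theorem, $\operatorname{Exp}$ is a diffeomorphism from a neighbourhood of $(b_0,0)$ onto a neighbourhood of $1_{b_0}$. If $\rho(a_c(b))=0$, then $\operatorname{Exp}(b,c)=\exp(a_c(b))$ in $\mathcal H_b$. Hence, in any Lie groupoid,
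$$w_n\in\ker\rho,\quad w_n\to0_{b_0},\quad \exp w_n=1\quad\Longrightarrow\quad w_n=0\text{ for large }n. \tag{4.1}$$

If $Q$ is integrable, then $r$ integrates to a groupoid morphism, which is trivial on each $N_b$. A sequence as in (E) would give $r(w_n)\ne0$ and $\exp r(w_n)=1$, contradicting (4.1). So (E) is necessary. From now on assume (E).

**Step 2: $\mathcal N$ is embedded near the units.** We claim that, near $(b_0,0)$,
$$\operatorname{Exp}(b,c)\in\mathcal N\iff c_{d+1}=\dots=c_k=0 .$$
The implication from right to left is clear. If the other fails on every neighbourhood, there are $(b_n,c^n)\to(b_0,0)$ with $\operatorname{Exp}(b_n,c^n)\in\mathcal N$ and $w_n:=a_{c^n}(b_n)\notin\mathfrak n$.

The integral curve $\gamma$ of $\rho(a_{c^n})$ starting at $b_n$ then satisfies $\gamma(1)=\gamma(0)$. We apply the usual period-bounding argument [Y, CF1]. For large $n$ the curve stays in a fixed coordinate ball on which the vector field has Lipschitz constant at most $\frac12$. Since $\int_0^1\dot\gamma\,d\tau=0$,
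$$\max|\dot\gamma|\le\max_{\tau,\tau'}|\dot\gamma(\tau)-\dot\gamma(\tau')|\le\tfrac12\max|\dot\gamma| .$$
So $\gamma$ is constant. Thus $\rho(w_n)=0$ and $\exp w_n\in N_{b_n}$, contradicting (E).

**Step 3: $\mathcal N$ is embedded everywhere.** Any element of $N_b$ is the value at $b$ of a smooth map
$$\zeta(b')=\exp v_1(b')\cdots\exp v_j(b'),\qquad v_i\in\Gamma\mathfrak n.$$
The map $h\mapsto\zeta(\mathsf t(h))h$ is a diffeomorphism of $\mathcal H$. It preserves $\mathcal N$ and $\mathsf s$, and it sends $1_b$ to $\zeta(b)$. By Step 2, $\mathcal N$ is an embedded submanifold and $\mathsf s|_{\mathcal N}$ is a submersion. In particular, each $N_b$ is locally closed, hence closed, in $\mathcal H_b$.

**Step 4: $\mathcal N$ is normal.** This step does not use (E). A compactly supported section $a$ of $A$ generates a one-parameter group of bisections. Conjugation by these acts on $A$ by the flow of the derivation $[a,\cdot]$, up to sign, and so preserves $\mathfrak n$. Since $\mathcal H$ is source-connected, every arrow $h$ lies on a finite product of such bisections. Therefore $hN_{\mathsf s(h)}h^{-1}=N_{\mathsf t(h)}$.

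**Step 5: the quotient.** Consider the equivalence relation
$$R=\{(h,h'):\mathsf s(h)=\mathsf s(h'),\ h'h^{-1}\in\mathcal N\}.$$
It is an embedded submanifold of $\mathcal H\times\mathcal H$, because the division map is a submersion. Its first projection is a submersion, because $R\cong\mathcal N\times_{\mathsf s,\mathsf t}\mathcal H$.

By Godement's criterion [Bo, 5.9.5], these two properties make $\mathcal H/\mathcal N$ a manifold, possibly non-Hausdorff, for which the quotient map is a submersion. By Step 4 the groupoid operations descend. They are smooth because the quotient map is a surjective submersion on arrows and on composable pairs.

The source fibre over $b$ is $\mathsf s^{-1}(b)/N_b$. The group $\mathcal H_b$ acts freely and properly on $\mathsf s^{-1}(b)$, and $N_b$ is closed and connected. So this fibre is Hausdorff and simply connected. The Lie algebroid of $\mathcal H/\mathcal N$ is $A/\mathfrak n=Q$. ∎

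### 4.2 Tameness implies (E)

Take $\mathcal H=\mathcal G_{red}$ and $Q=L_{quot}$. Let $x\in M$ and $b=p(x)$. An element $\gamma\in\mathcal H_b$ has a unique representative in $\mathcal G_0$ with source $x$. Its target is $xg$ for a unique $g\in G$. Setting $\Phi_x(\gamma)=g$ defines a Lie group homomorphism $\Phi_x:\mathcal H_b\to G$, with differential
$$\varphi_x:\ker\rho_b\to\mathfrak g,\qquad [(u_M(x),\alpha)]\mapsto u .$$
The map $\varphi_x$ sends $\mathfrak n_b$ isomorphically onto $\mathfrak k_x$. So $\mathfrak k_x$ is a subalgebra, and
$$\Phi_x:N_b\to K_x\quad\text{is a covering homomorphism.} \tag{4.2}$$

The map $x\mapsto\mathfrak k_x$ is continuous by the constant rank assumption, and $\mathfrak k_{xg}=\operatorname{Ad}_{g^{-1}}\mathfrak k_x$. Hence $B_{tame}$ is open.

If $h\in\mathcal G_0$ goes from $x$ to $y$, then $\Phi_y([h]\gamma[h]^{-1})=\Phi_x(\gamma)$. Step 4 therefore gives $\mathfrak k_y=\mathfrak k_x$. The orbits of $\mathcal H$ are the leaves of $L_{quot}$, since $r$ is surjective. So $B_{tame}$ is saturated, and the restriction of $\mathcal H$ to it is still source-simply-connected.

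Suppose (E) fails for this restriction. Then there are $w_n\in\ker\rho_{b_n}\setminus\mathfrak n_{b_n}$ with
$$\exp w_n\in N_{b_n},\qquad w_n\to0_b,\qquad b\in B_{tame}.$$
Choose lifts $x_n\to x$ of $b_n\to b$, and put $u_n=\varphi_{x_n}(w_n)$. Then $u_n\to0$ and
$$\exp u_n=\Phi_{x_n}(\exp w_n)\in K_{x_n}.$$
Since $\mathfrak k_{x_n}\to\mathfrak k_x$ and $\mathfrak k_x$ is tame, (T2) gives $u_n\in\mathfrak k_{x_n}$ for large $n$. Put
$$v_n=[((u_n)_M(x_n),0)]\in\mathfrak n_{b_n},\qquad w_n'=w_n-v_n .$$
Then $w_n'\ne0$, $w'_n\to0_b$ and $\varphi_{x_n}(w_n')=0$.

The curve $\tau\mapsto\exp(-\tau w_n)\exp(\tau w_n')$ has right logarithmic derivative $-\operatorname{Ad}_{\exp(-\tau w_n)}v_n$, which lies in the ideal $\mathfrak n_{b_n}$. So the curve stays in $N_{b_n}$, and $\exp w_n'\in N_{b_n}$.

Thus $\exp w'_n$ lies in the kernel of the covering (4.2). This kernel is a quotient of $\pi_1(K_{x_n})$. By (T1) and (2.1), $\exp(mw_n')=1$ for large $n$. Since $m$ is independent of $n$, we have $0\ne mw'_n\to0_b$, contradicting (4.1).

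So (E) holds over $B_{tame}$. By Proposition 4.1, $\mathcal H/\mathcal N$ is there the source-simply-connected groupoid of $L_{quot}$. Let $\omega_{quot}$ be its presymplectic form and $q$ the quotient map. The closed multiplicative forms $q^*\omega_{quot}$ and $\omega_{red}$ both have IM form $\mathrm{pr}_{T^*}\circ r$, so they are equal. ∎

## 5. Proof of Theorem A(2)

Let $\mathfrak k$ be wild, and take a sequence from Lemma 3.1. We first put a subsequence on a smooth curve of subalgebras. We then glue twisted Hopf bundles into a trivial family along this curve. Case (I) builds on Weinstein's non-integrable Poisson structure [W] and its pullback by the Hopf map [A, Example 3.8].

### 5.1 A smooth curve of subalgebras

In case (I), let $\mathcal X$ be the set of subalgebras of dimension $\dim\mathfrak k$. In case (II), let $\mathcal X$ be the set of pairs $(\mathfrak k',\nu)$, where $\mathfrak k'$ is such a subalgebra and $\nu\perp\mathfrak k'$ is a unit vector normalizing it.

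In both cases $\mathcal X$ is a compact real-analytic subset of a real-analytic manifold. It may be singular. By the uniformization theorem [BM, Theorem 0.1], it is the image of a proper real-analytic map $f$ defined on a manifold.

Lift our sequence through $f$. By properness, a subsequence of the lifts converges. Choose a coordinate ball centred at the limit, so small that all the corresponding subalgebras lie in $U$. Denote the lifts in this ball by $y_n\to0$.

Choose smooth functions $\psi_n:\mathbb R\to[0,1]$ with disjoint compact supports in $(0,\infty)$, such that $\psi_n=1$ on an open interval $I_n\ni1/n$. Pass to a subsequence of the $y_n$, and renumber, so that $|y_n|\,\|\psi_n\|_{C^n}\le2^{-n}$. Then
$$t\mapsto f\Big(\sum_n\psi_n(t)y_n\Big)$$
is smooth. This is the device of the curve lemmas in [KM].

We obtain a smooth curve $\mathfrak k(t)\in U$ with $\mathfrak k(0)=\mathfrak k$ and $\mathfrak k(t)=\mathfrak k_n$ on $I_n$. In case (II) we also obtain $\nu(t)$, equal to $\nu_n$ on $I_n$. Set
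$$\mathfrak h(t)=\begin{cases}\mathfrak k(t)&\text{in case (I)},\\ \mathfrak k(t)\oplus\mathbb R\nu(t)&\text{in case (II)},\end{cases}$$
and write $\mathfrak h_n$ for its value on $I_n$. In both cases $\ell_{Z_n}$ has infinite order in $\pi_1(H_n)$.

### 5.2 A foliated principal bundle

Let $P\to S^2$ be the Hopf bundle, with structure group $\mathbb R/\mathbb Z$, and fix a small open disc $D\subset S^2$. Choose a connection form $\theta$ whose curvature $\beta\in\Omega^2(S^2)$ vanishes on $D$. Orient $S^2$ so that $\int\beta=1$. Fix a horizontal section over $D$, and an area form $\sigma$ with $\int\sigma=1$.

Define principal right $G$-bundles over $S^2$ by
$$P_n=(P\times G)/(\mathbb R/\mathbb Z),\qquad \tau\cdot(y,g)=(y\tau,\exp(-\tau Z_n)g).$$
The horizontal section identifies $P_n|_D$ with $D\times G$. Glue each $I_n\times P_n$ to $\mathbb R\times D\times G$ along $I_n\times D\times G$. The result is a principal $G$-bundle $M'$ over the connected open set
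$$B'=(\mathbb R\times D)\cup\bigcup_n(I_n\times S^2)\subset\mathbb R\times S^2 .$$
In particular $M'$ is Hausdorff.

On $\mathbb R\times D\times G$ and on $I_n\times P\times G$, consider the distribution defined by
$$dt=0,\qquad dg\,g^{-1}\in\mathfrak h(t).$$
It is smooth, involutive and $G$-invariant. Since $Z_n\in\mathfrak h_n$, it induces a foliation $F'$ of $M'$. The leaves are of two kinds.

* For $t\notin\bigcup I_n$, they are diffeomorphic to $D\times H(t)$.
* For $t\in I_n$, they are diffeomorphic to $(P\times H_n)/(\mathbb R/\mathbb Z)$.

A leaf of the second kind is a principal $H_n$-bundle over $S^2$. Its connecting map $\pi_2(S^2)\to\pi_1(H_n)$ sends a generator to $\pm[\ell_{Z_n}]$, and so is injective. Since Lie groups have $\pi_2=0$, **every leaf of $F'$ has $\pi_2=0$.**

A foliation $F$ with a closed leafwise $2$-form $\omega$ defines the Dirac structure
$$L(F,\omega)=\{(X,\alpha):X\in F,\ \alpha|_F=i_X\omega\},$$
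whose leaves are those of $F$. By (M1) and (M2), it is integrable if all leaves have $\pi_2=0$.

### 5.3 Case (I)

Take $M=M'$ and $L=L\big(F',(1+t^2)p^*\sigma\big)$. This structure is $G$-invariant and integrable. We have $L\cap V=F'\cap V$, so the null algebras are the subalgebras $\operatorname{Ad}_{g^{-1}}\mathfrak k(t)$.

The quotient is the regular Poisson structure on $B'$ whose leaves are the level sets of $t$, with forms $(1+t^2)\sigma$. Fix $z\in D$ and put $x=(0,z,1)\in\mathbb R\times D\times G$. Then $\mathfrak k_x=\mathfrak k$.

By (M3), the monodromy group at $(1/n,z)$ contains $(2/n)\,dt$. These nonzero elements converge to $0_{p(x)}$. A saturated open neighbourhood of $p(x)$ contains the whole leaf through $(1/n,z)$ for large $n$. By (M1) and (M2), the quotient is not integrable on it.

### 5.4 Case (II)

Discarding finitely many terms at the outset, we may assume that $\sigma+s\varepsilon_n\beta$ is nondegenerate for all $n$ and all $|s|<1$.

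Define a $G$-invariant leafwise $1$-form $\lambda$ on $(M',F')$ by
$$\lambda=\langle dg\,g^{-1},\nu(t)\rangle\ \text{ on }\mathbb R\times D\times G,\qquad \lambda=\langle dg\,g^{-1}+\theta Z_n,\nu_n\rangle\ \text{ on }I_n\times P_n .$$
The second expression vanishes on the generator of the circle action. It is circle-invariant because the functional $\langle\cdot,\nu_n\rangle$ on $\mathfrak h_n$ is $\operatorname{Ad}(H_n)$-invariant. So it descends to $P_n$. The two expressions agree on the overlap because our section over $D$ is horizontal.

Since $\nu(t)\perp[\mathfrak h(t),\mathfrak h(t)]$, the leafwise differential of $\lambda$ is $p^*\hat\beta$, where $\hat\beta=\varepsilon_n\beta$ on $I_n\times S^2$ and $\hat\beta=0$ on $\mathbb R\times D$.

Let $M=M'\times(-1,1)$, with new coordinate $s$, and let $F=F'\oplus\mathbb R\partial_s$. Define the closed leafwise form
$$\omega=d(s\lambda)+p^*\sigma=ds\wedge\lambda+p^*(\sigma+s\hat\beta).$$
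Then $L=L(F,\omega)$ is $G$-invariant. It is integrable because its leaves have $\pi_2=0$. For $X\in F$,
$$i_X\omega=ds(X)\,\lambda-\lambda(X)\,ds+p^*i_{dp(X)}(\sigma+s\hat\beta). \tag{5.1}$$

The form $\lambda$ is nonzero on $F\cap V$ at every point. Equation (5.1) therefore gives three facts.

* $L\cap V=F\cap V\cap\ker\lambda$. So the null algebras are again the subalgebras $\operatorname{Ad}_{g^{-1}}\mathfrak k(t)$.
* The covector $i_X\omega$ has the form $p^*\xi|_F$ exactly when it vanishes on $F\cap V$, that is, when $ds(X)=0$.
* Adding an element of $F\cap V$ to $X$ changes $i_X\omega$ by an arbitrary multiple of $ds$, without changing $dp(X)$.

Hence $L_{quot}$ is the regular Poisson structure on $B'\times(-1,1)$ whose leaves are the level sets of $(t,s)$, with forms $\sigma+s\hat\beta$.

For $t\in I_n$ the leaves are spheres of area $1+s\varepsilon_n$. Fix $z\in D$. By (M3), the monodromy group at $(1/n,z,0)$ contains $\varepsilon_n\,ds$. These nonzero elements converge to $0_{p(x)}$, where $x=(0,z,1,0)$ and $\mathfrak k_x=\mathfrak k$. We conclude as in case (I). ∎

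### 5.5 Proof of Corollary B

Part 1 follows directly from the two parts of Theorem A.

For part 2, suppose $G$ contains no circle. Then $\exp Z=1$ forces $Z=0$, so neither alternative of Lemma 3.1 can occur, and every subalgebra is tame. Conversely, the Lie algebra of a circle subgroup violates (T1). Now apply part 1 with $U=\operatorname{Sub}(\mathfrak g)$.

Finally, $G_0$ contains no circle exactly when its maximal compact subgroup is trivial, that is, when $G_0$ is contractible. ∎

**Example 5.1.** The quotient can be non-integrable even if every $K_x$ is closed and simply connected. Take $G=SL_2(\mathbb R)\times\mathbb R$ and, for $a\in\mathbb R$,
$$X_a=\begin{pmatrix}0&1\\-a^2&0\end{pmatrix},\qquad \mathfrak k^a=\mathbb R\,(X_a,a^2),\qquad \mathfrak h^a=\mathbb RX_a\oplus\mathbb R .$$
Each $K^a$, including $K^0$, is closed and isomorphic to $\mathbb R$. For $a>0$, the element $Z^a=(2\pi X_a/a,0)$ of the abelian algebra $\mathfrak h^a$ satisfies
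$$\exp Z^a=1,\qquad Z^a\equiv(0,-2\pi a)\pmod{\mathfrak k^a}.$$
So any positive sequence $a_n\to0$ gives case (II), with a suitable choice of unit normal. Run the construction with $f$ replaced by this smooth one-parameter family. All null algebras are then conjugate to some $\mathfrak k^a$, and the quotient is not integrable.

## 6. Proof of Theorem C

**Part 1.** We first check the listed examples. If $G_0$ is linear, in particular if it is compact, then $S$ has finite centre. If $G_0$ is solvable, $S$ is trivial. If it is semisimple, $\mathfrak z=0$. If it is simply connected, $S$ meets the radical trivially.

Call $\mathfrak k'$ *good* if $K'$ is closed and $\pi_1(K')$ is finite. A tame subalgebra has a neighbourhood of good ones. For the converse, suppose that $\mathfrak k$ is wild but has a neighbourhood of good subalgebras. Then case (II) of Lemma 3.1 holds.

Let $Y_n\in\mathfrak h_n$ be the component of $Z_n$ orthogonal to $[\mathfrak h_n,\mathfrak h_n]$. After passing to a subsequence, there are two cases.

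*Case 1: $|Y_n|$ is bounded away from $0$.* Put
$$\nu_n'=\nu_n-\varepsilon_n\frac{Y_n}{|Y_n|^2}\in\mathfrak h_n .$$
This vector is orthogonal to $[\mathfrak h_n,\mathfrak h_n]$ and to $Z_n$, and $|\nu_n'-\nu_n|\to0$. So the spaces $\mathfrak k_n'=\mathfrak h_n\cap(\nu_n')^\perp$ are subalgebras, they contain $Z_n$, and they converge to $\mathfrak k$.

The loop $\ell_{Z_n}$ has infinite order in $\pi_1(H_n)$, hence also in $\pi_1(K_n')$. So $\mathfrak k_n'$ is not good, a contradiction.

*Case 2: $Y_n\to0$.* Let $W$ be a composition factor of the $\mathfrak h_n$-module $\mathfrak g_{\mathbb C}$. The trace on $W$ vanishes on $[\mathfrak h_n,\mathfrak h_n]$. The eigenvalues of $Y_n$ on $W$ are eigenvalues of $\operatorname{ad}Y_n$. Hence
$$|\operatorname{tr}_WZ_n|=|\operatorname{tr}_WY_n|\le\dim\mathfrak g\cdot\|\operatorname{ad}Y_n\|\to0 .$$
Since $e^{\operatorname{ad}Z_n}=1$, the operator $\operatorname{ad}Z_n$ is semisimple, with eigenvalues in $2\pi i\mathbb Z$. So for large $n$ we have $\operatorname{tr}_WZ_n=0$ for every $W$.

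By a theorem of Mostow [Mo], a completely reducible group of automorphisms of a real Lie algebra preserves some Levi subalgebra. Choose a Levi subalgebra $\mathfrak s_n\subset\mathfrak h_n$ preserved by the compact group $\operatorname{Ad}(\exp\mathbb RZ_n)$. The restriction of $\operatorname{ad}Z_n$ to $\mathfrak s_n$ is an inner derivation, given by some $D_n\in\mathfrak s_n$. Then $C_n=Z_n-D_n$ commutes with $\mathfrak s_n$, so it lies in the radical of $\mathfrak h_n$.

We claim that $C_n\in\mathfrak z$. By Lie's theorem, $C_n$ acts on each $W$ by a scalar. That scalar is zero, since $\operatorname{tr}_WZ_n=\operatorname{tr}_WD_n=0$. So $\operatorname{ad}C_n$ is nilpotent on $\mathfrak g$.

On the other hand, $D_n$ is a semisimple element of the semisimple algebra $\mathfrak s_n$, so it acts semisimply on $\mathfrak g$. It commutes with $Z_n$, so $\operatorname{ad}C_n=\operatorname{ad}Z_n-\operatorname{ad}D_n$ is semisimple too. Hence $\operatorname{ad}C_n=0$, which proves the claim.

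By Malcev's theorem, $\mathfrak s_n$ is $G_0$-conjugate into the Lie algebra of $S$. The element $\exp C_n=\exp(-D_n)$ is central in $G_0$, so it lies in $S\cap\exp\mathfrak z$. Let $l$ be the order of this finite group. Then $lC_n$ lies in the discrete group
$$\Lambda=\{C\in\mathfrak z:\exp C=1\}.$$

Since $D_n\in[\mathfrak h_n,\mathfrak h_n]\subset\mathfrak k_n$, the distance from $C_n$ to $\mathfrak k_n$ is $\varepsilon_n>0$. So $C_n\ne0$, and $|C_n|$ is bounded away from $0$ by discreteness of $\Lambda$. Since $\varepsilon_n\to0$, a subsequence of $C_n/|C_n|$ converges to a unit vector $C\in\mathfrak k\cap\operatorname{span}_{\mathbb R}\Lambda$.

The closure of $\exp\mathbb RC$ is a nontrivial central torus of $G_0$. It lies in $K$, because $K$ is closed. So the maximal compact subgroup of $K$ is not semisimple, and $\pi_1(K)$ is infinite. This contradicts the goodness of $\mathfrak k$.

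**Part 2.** The conditions are necessary by the definition of tameness. If they hold, then $\mathfrak k$ itself satisfies (T1). It satisfies (T2) for some $\delta$, because closed subgroups are embedded.

Whitehead's lemma gives $H^1(\mathfrak k,\mathfrak g/\mathfrak k)=0$. By Richardson's rigidity theorem [R, CSS], this implies that every subalgebra $\mathfrak k'$ near $\mathfrak k$ equals $\operatorname{Ad}_g\mathfrak k$, with $g\to1$ as $\mathfrak k'\to\mathfrak k$. So (T1) and (T2) hold near $\mathfrak k$, with $\delta/2$ in place of $\delta$.

**Part 3.** If $\mathfrak k$ is tame, then $K$ is compact with finite fundamental group, hence semisimple. Conversely, a semisimple subalgebra of a compact Lie algebra is of compact type. By Weyl's theorem $K$ is then compact with finite fundamental group, and part 2 applies. ∎

## 7. Proof of Theorem D

The graph $L$ of a closed $2$-form $\omega$ is isomorphic to $TM$, so it is integrable.

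**Rank at most one.** Here $\mathfrak g$ is $0$, $\mathbb R$ or $\mathfrak{su}(2)$, and every nonzero subalgebra is its own normalizer. If the null algebras vanish, Theorem A(1) applies.

Otherwise, let $(0,\xi)\in L_{quot}$ at $p(x)$. It equals $r(w)$ for some $w=[(u_M(x),i_{u_M}\omega)]\in\ker\rho$. Since $\mathfrak n_{p(x)}$ is an ideal, $u=\varphi_x(w)$ normalizes $\mathfrak k_x$. So $u\in\mathfrak k_x$, and $\xi=0$. Thus $L_{quot}\cap T^*B=0$. So $L_{quot}$ is the graph of a closed $2$-form, and it is integrable.

**Rank at least two.** Use an invariant inner product. Let $\mathfrak t$ be the Lie algebra of a maximal torus. Choose linearly independent $Z_1,Z_2\in\mathfrak t$ with $\exp Z_i=1$, and choose $\nu\in\mathfrak t$ with
$$\langle\nu,Z_1\rangle=1,\qquad\langle\nu,Z_2\rangle=\sqrt2.$$
Choose $\mu_0\in\mathfrak t$ and $\delta>0$ so that $\mu_s=\mu_0+s\nu$ is regular for $|s|\le\delta$.

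With $P,\theta,\beta,\sigma$ as in §5.2, put
$$M=\big((P\times P\times G)/(\mathbb R/\mathbb Z)^2\big)\times(-\delta,\delta).$$
The $i$th circle acts on the $i$th copy of $P$, and on $G$ by left multiplication by $\exp(-\tau Z_i)$. Then $B=S^2\times S^2\times(-\delta,\delta)$.

Let $\eta=dg\,g^{-1}+\theta_1Z_1+\theta_2Z_2$. The forms $\langle\mu_s,\eta\rangle$ and $\lambda=\langle\nu,\eta\rangle$ descend to $G$-invariant forms on $M$. Define the closed form
$$\omega=d\langle\mu_s,\eta\rangle+c\,p^*(\sigma_1+\sigma_2)=ds\wedge\lambda+\kappa+p^*\Omega_s,$$
where
$$\kappa(X,Y)=\langle\mu_s,[\eta(X),\eta(Y)]\rangle,\qquad \Omega_s=\sum_{i=1}^2\big(c\,\sigma_i+\langle\mu_s,Z_i\rangle\beta_i\big).$$
Take the constant $c$ so large that every $\Omega_s$ is symplectic.

Since $\mu_s$ is regular, the form $\langle\mu_s,[\cdot,\cdot]\rangle$ on $\mathfrak g$ has kernel $\mathfrak t$. For $Y\in V$, the value $\eta(Y)$ ranges over all of $\mathfrak g$, and
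$$\omega(X,Y)=ds(X)\langle\nu,\eta(Y)\rangle+\langle\mu_s,[\eta(X),\eta(Y)]\rangle .$$
Taking first $\eta(Y)=\nu$ and then arbitrary $Y$, we see that $i_X\omega$ annihilates $V$ exactly when $ds(X)=0$ and $\eta(X)\in\mathfrak t$. For such $X$,
$$i_X\omega=-\lambda(X)\,ds+p^*i_{dp(X)}\Omega_s .$$

Hence all null algebras are conjugate to $\mathfrak t\cap\nu^\perp$, and $L\cap V$ has constant rank. As in §5.4, the quotient is the Poisson structure with leaves $(S^2\times S^2,\Omega_s)$. By (M3) its monodromy groups are $(\mathbb Z+\sqrt2\,\mathbb Z)\,ds$. They are not discrete, so the quotient is not integrable. ∎

## References

[A] D. Álvarez, *Integrability of quotients in Poisson and Dirac geometry*, Pacific J. Math. 311 (2021); arXiv:1910.06164.

[BC] H. Bursztyn, A. Cabrera, *Symmetries and reduction of multiplicative 2-forms*, J. Geom. Mech. 4 (2012); arXiv:1112.5034.

[BCWZ] H. Bursztyn, M. Crainic, A. Weinstein, C. Zhu, *Integration of twisted Dirac brackets*, Duke Math. J. 123 (2004).

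[BF] O. Brahic, R. L. Fernandes, *Integrability and reduction of Hamiltonian actions on Dirac manifolds*, Indag. Math. 25 (2014); arXiv:1311.7398.

[BIL] H. Bursztyn, D. Iglesias-Ponte, J.-H. Lu, *Dirac geometry and integration of Poisson homogeneous spaces*, arXiv:1905.11453.

[BM] E. Bierstone, P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988), 5–42.

[Bo] N. Bourbaki, *Variétés différentielles et analytiques. Fascicule de résultats*, Hermann.

[CF1] M. Crainic, R. L. Fernandes, *Integrability of Lie brackets*, Ann. of Math. 157 (2003).

[CF2] M. Crainic, R. L. Fernandes, *Integrability of Poisson brackets*, J. Differential Geom. 66 (2004).

[CO] A. Cabrera, C. Ortiz, *Quotients of multiplicative forms and Poisson reduction*, arXiv:2008.03416.

[CSS] M. Crainic, F. Schätz, I. Struchiner, *A survey on stability and rigidity results for Lie algebras*, Indag. Math. 25 (2014).

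[FOR] R. L. Fernandes, J.-P. Ortega, T. Ratiu, *The momentum map in Poisson geometry*, Amer. J. Math. 131 (2009); arXiv:0705.0562.

[HN] J. Hilgert, K.-H. Neeb, *Structure and Geometry of Lie Groups*, Springer, 2012.

[KM] A. Kriegl, P. Michor, *The Convenient Setting of Global Analysis*, Amer. Math. Soc., 1997.

[Mo] G. D. Mostow, *Fully reducible subgroups of algebraic groups*, Amer. J. Math. 78 (1956).

[R] R. W. Richardson, *A rigidity theorem for subalgebras of Lie and associative algebras*, Illinois J. Math. 11 (1967).

[W] A. Weinstein, *Symplectic groupoids and Poisson manifolds*, Bull. Amer. Math. Soc. 16 (1987).

[Y] J. A. Yorke, *Periods of periodic solutions and the Lipschitz constant*, Proc. Amer. Math. Soc. 22 (1969).
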